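\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\conv}{\operatorname{conv}}
\newcommand{\PP}{\mathbb{P}^1\times\mathbb{P}^1}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{An elementary proof of intrinsicness of the Newton polygon on $\PP$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $f$ be a non-degenerate Laurent polynomial with Newton polygon $\Delta$. Castryck and Cools proved that, apart from one exceptional polygon in genus $4$, the curve $f=0$ has a smooth model in $\PP$ exactly when the interior lattice points of $\Delta$, if there are any, form a rectangle in suitable lattice coordinates. We give a short proof of this theorem. It uses the classical bases of regular differentials, the residue theorem and the pigeonhole principle. It needs neither syzygies nor the classification of gonality pencils on non-degenerate curves.
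\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic zero, and let $U(f)\subset (k^*)^2$ be the zero set of an irreducible $f\in k[x^{\pm1},y^{\pm1}]$. Throughout, the \emph{Newton polygon} $\Delta$ of $f$, i.e.\ the convex hull of its exponents, has dimension two. For a face $\tau$ of $\Delta$, possibly $\Delta$ itself, let $f_\tau$ be the sum of the terms of $f$ with exponent in $\tau$. One calls $f$ \emph{non-degenerate} if no $f_\tau$ has a common zero with its two partial derivatives in $(k^*)^2$. We write $\Delta^{(1)}$ for the convex hull of the lattice points interior to $\Delta$, and $\cong$ for equivalence under \emph{unimodular transformations}, the affine automorphisms of $\Z^2$. These act on $f$ by monomial substitutions and multiplication by monomials, which preserve both non-degeneracy and the isomorphism class of $U(f)$.

For non-degenerate $f$, many birational invariants of $U(f)$ can be read off from $\Delta^{(1)}$. Examples are the genus \cite{Khov}, the gonality and the Clifford index \cite{CaCo1,Kawaguchi}. Castryck and Cools \cite{CaCo3} asked whether, conversely, the curve determines $\Delta^{(1)}$ up to equivalence. When it does, they call the Newton polygon \emph{intrinsic}. Put
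\begin{align*}
\square_{a,b}&=[0,a]\times[0,b]\quad (a,b\in\Z_{\geq0}),\\
\Upsilon&=\conv\{(1,0),(0,1),(-1,-1)\}.
\end{align*}
The main theorem of \cite{CaCo} says that for $\Delta\not\cong2\Upsilon$, the curve $U(f)$ has a smooth projective model in $\PP$ if and only if $\Delta^{(1)}$ is empty or equivalent to some $\square_{a,b}$. The hypothesis on $\Delta$ is automatic if the genus is not $4$.

The proof in \cite{CaCo}, which is the only one we know of, has two stages. The first shows that $\Delta^{(1)}$ consists of rows of equal length. It draws on the results of \cite{CaCo1} about gonality pencils, Clifford dimension and scrollar invariants. The classification of gonality pencils rests in turn on Serrano's extension theorem, applied as in \cite{Kawaguchi}, and on a computer enumeration of polygons. The second stage shows that the rows are aligned. For this, the first scrollar Betti numbers of the curve, which come from Schreyer's resolution \cite{Schreyer}, are computed under two combinatorial conditions, and these conditions are then verified.

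In this paper we prove the full statement without these tools; see Theorem \ref{main} in Section \ref{sec3}. The main change is to single out the direction of a long segment in $\Delta^{(1)}$, instead of a direction of minimal width. The pigeonhole principle supplies such a segment, and the residue theorem shows that the corresponding monomial factors through a ruling of $\PP$. A comparison of two bases of regular differentials then gives both the lengths and the alignment of the rows. These steps make up Section \ref{sec2}.

\textbf{Notations.} The \emph{row} of a polygon at height $j$ is the set of its lattice points on the line $Y=j$. By $R_{m,n}\subset k[S,T]$ we mean the space of polynomials of degree at most $m$ in $S$ and at most $n$ in $T$; it is zero if $m<0$. A non-constant function $h$ on a smooth projective curve $C$ has pole divisor $(h)_\infty$ and degree $\deg h=[k(C):k(h)]$. A \emph{general fiber} of $h$ is a set $h^{-1}(c)$ with $c\in k$ outside a suitable finite set. It consists of $\deg h$ points, and it avoids the zeros and poles of finitely many non-zero functions and differentials given in advance. On a general fiber of $h$, a given function $h'$ takes each of its values exactly $[k(C):k(h,h')]$ times.

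\section{Rows and rulings}\label{sec2}

\subsection{Regular differentials}

Let $C$ be a smooth projective curve of genus $g$ and let $V$ be its space of regular differentials. We use three classical facts.

\begin{itemize}
\item[(K)] \emph{Khovanskii's theorem} (\cite{Khov}; see also \cite[Section 4]{CaCo1}). If $C$ is birational to $U(f)$ with $f$ non-degenerate, then there is a non-zero rational differential $\omega_{0,0}$ such that the $\omega_{i,j}=x^iy^j\omega_{0,0}$ with $(i,j)\in\Delta^{(1)}\cap\Z^2$ form a basis of $V$.

\item[(A)] \emph{Adjunction.} An irreducible curve in $\PP$ of bidegree $(a+2,b+2)$, with $a,b\geq0$, has arithmetic genus $(a+1)(b+1)$. If $C$ is a smooth such curve, with coordinate functions $s,t$, then
\[ V=\{\,G(s,t)\,\eta \mid G\in R_{a,b}\,\} \]
for some differential $\eta\neq0$. Our convention is that the equation of $C$ has degree $a+2$ in $S$ and $b+2$ in $T$, so that $\deg s=b+2$ and $\deg t=a+2$.

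\item[(R)] \emph{The Cayley--Bacharach property.} If $\omega\in V$ vanishes at all points but one of a general fiber $h^{-1}(c)$, then it also vanishes at the remaining point. Indeed, otherwise $\omega/(h-c)$ would have exactly one pole, a simple one, against the residue theorem.
\end{itemize}

In the situation of (A), the functions $1,t,\dots,t^b$ are linearly independent over $k(s)$. So for $G,G'\in R_{a,b}$ and $\phi\in k(S)$ we have
\begin{equation}\label{lift}
G'(s,t)=\phi(s)\,G(s,t)\ \text{ in } k(C)\quad\Longrightarrow\quad G'=\phi\, G\ \text{ in } k(S,T).
\end{equation}
The same holds with $\phi\in k(T)$ and $\phi(t)$ in place of $\phi(s)$.

\subsection{Segments in the interior polygon}

The first lemma is well known (cf.\ \cite[Lemma 9]{HaSch}). After a unimodular transformation, it applies to any edge of $\Delta^{(1)}$.

\begin{lemma}\label{edge}
If the highest non-empty row of $\Delta^{(1)}$ lies at height $j$ and has at least two points, then the maximum of $Y$ on $\Delta$ is $j+1$.
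\end{lemma}

\begin{proof}
The maximum is an integer larger than $j$. A vertex of $\Delta$ at height at least $j+2$ would span a triangle of area at least $1$ with two adjacent points of the row. By Pick's formula this triangle contains a fourth lattice point. That point is interior to $\Delta$ and lies above height $j$, which is impossible.
\end{proof}

The next proof combines three known devices: Rabinowitz's pigeonhole argument \cite{Rab}, an observation on longest chords from \cite[Lemma 1]{BaFu}, and the reduction modulo $3$ from Minkowski's $3^d$-theorem (see \cite{DMN}). For earlier work on longest lattice segments in polygons, see also \cite{Alarcon}.

\begin{lemma}\label{segments}
Suppose that $\Delta$ has $(a+1)(b+1)$ interior lattice points, where $a\geq b\geq1$, and that $\Delta\not\cong2\Upsilon$ and $\Delta^{(1)}\not\cong\square_{1,1}$. Then there are lattice points $p\neq q$ and a primitive vector $v\in\Z^2$ such that $\Delta^{(1)}$ contains $[p,p+bv]$ and $[q,q+bv]$, and such that
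\[ \text{\rm (i)}\ \ q=p+v\qquad\text{or}\qquad\text{\rm (ii)}\ \ a=b\geq2. \]
\end{lemma}

\begin{proof}
Among the chords of $\Delta^{(1)}$ in a given direction, some longest one ends in a vertex, because the length of the chord varies linearly between vertices. So if $\Delta^{(1)}$ contains a real translate of $[0,(b+1)u]$ for some $u\in\Z^2\setminus\{0\}$, we obtain (i) with $p$ a vertex. Assume from now on that it contains no such translate. Then its lattice points are pairwise incongruent modulo $b+1$. Hence there are at most $(b+1)^2$ of them, and $a=b$.

Let $b\geq2$. At least $(b+1)^2-b^2\geq5$ unordered pairs of lattice points of $\Delta^{(1)}$ are congruent modulo $b$. Each has the form $\{p,p+bv\}$, where $v$ is primitive because $2b\geq b+1$. Up to sign, $\Z^2$ has only four non-zero classes modulo $3$. So two different pairs can be written as $\{p,p+bv\}$ and $\{q,q+bv'\}$ with $v-v'=3u$ and $u\in\Z^2$. The midpoints
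\[ \tfrac12\big((p+bv)+q\big)\qquad\text{and}\qquad\tfrac12\big(p+(q+bv')\big) \]
lie in $\Delta^{(1)}$ and differ by $\frac{3b}{2}u$. Since $\frac{3b}{2}\geq b+1$, we get $u=0$. Thus $v=v'$ and $p\neq q$, which gives (ii).

It remains to exclude $b=1$. Here $\Delta^{(1)}$ has four lattice points, no three of them collinear. If all four are vertices, then any three span a triangle of area $\frac12$, so $\Delta^{(1)}\cong\square_{1,1}$. Otherwise one of them divides $\Delta^{(1)}$ into three triangles of area $\frac12$, and we may take $\Delta^{(1)}=\Upsilon$. Then $\Delta\subset2\Upsilon$ by Lemma \ref{edge}. As $(1,0)$ is interior, $\Delta$ has a vertex with $X\geq2$, which can only be $(2,0)$. By the threefold symmetry of $\Upsilon$, it follows that $\Delta=2\Upsilon$. Both outcomes contradict the hypotheses.
\end{proof}

\subsection{The ruling attached to a long segment}

For the rest of this section, $C\subset\PP$ is smooth of bidegree $(a+2,b+2)$ with $a\geq b\geq1$, and $s,t,\eta$ are as in (A). Property (R) is a standard way to restrict pencils of low degree (see for instance \cite{HLU}). We apply it twice, to the fibers of two different functions.

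\begin{lemma}\label{ruling}
Let $x,z\in k(C)$ be non-constant and let $\omega\neq0$ be a differential with
\[ x^i\omega,\ x^iz\,\omega\in V\qquad\text{for } i=0,\dots,b. \]
If $z=x$, then $x\in k(s)$. If $a=b$, then $x\in k(s)$ or $x\in k(t)$.
\end{lemma}

\begin{proof}
Assume that $z=x$ or $a=b$. Since $\omega$, $x^b\omega$, $z\omega$ and $x^bz\omega$ are regular, we have $\operatorname{div}\omega\geq b(x)_\infty+(z)_\infty$. Therefore
\[ b\deg x+\deg z\leq 2g-2=2(a+1)(b+1)-2. \]
If $z=x$, this gives $\deg x<2(a+1)$. If $a=b$, the right hand side equals $2b(a+2)$. So in both cases $\deg x<2(a+2)$.

We claim that $x\in k(s)$ or $z\in k(s)$. Let $d=[k(C):k(s,x)]$, which is at most $\deg s=b+2$. If $d=b+2$, then $x\in k(s)$. Two cases remain.

\begin{itemize}
\item Suppose that $2\leq d\leq b+1$. On a general fiber $D$ of $x$, the function $s$ takes $(\deg x)/d\leq a+1$ values, each of them $d$ times. Fix $P\in D$ and consider
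\[ \prod_{c\,\in\, s(D)\setminus\{s(P)\}}(s-c)\ \cdot\prod_{\substack{Q\in D\setminus\{P\}\\ s(Q)=s(P)}}\big(t-t(Q)\big)\ \cdot\ \eta. \]
The first product has at most $a$ factors and the second has $d-1\leq b$, so this differential is regular. It vanishes on $D\setminus\{P\}$. It does not vanish at $P$, because $(s,t)$ is injective on $C$. This contradicts (R).

\item Suppose that $d=1$. Then $x$ is injective on a general fiber $\{P_0,\dots,P_{b+1}\}$ of $s$. The differential
\[ \big(z-z(P_1)\big)\prod_{i=2}^{b+1}\big(x-x(P_i)\big)\cdot\omega \]
is regular by hypothesis, and it vanishes at $P_1,\dots,P_{b+1}$. By (R) it vanishes at $P_0$, so $z(P_0)=z(P_1)$. The numbering of the fiber was arbitrary. Hence $z$ is constant on the general fibers of $s$, that is, $z\in k(s)$.
\end{itemize}

This proves the claim, and with it the case $z=x$. If $a=b$, the claim also holds for $t$ in place of $s$. So if $x$ lies in neither $k(s)$ nor $k(t)$, then $z=\phi(s)=\psi(t)$ for rational functions $\phi,\psi$. Write $\omega=G(s,t)\eta$ and $z\omega=G'(s,t)\eta$ with $G,G'\in R_{a,b}$. By \eqref{lift} we have $\phi(S)=G'/G=\psi(T)$. Then $z$ is constant, a contradiction.
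\end{proof}

\subsection{The rows attached to a ruling}

Assume in addition that $C$ is birational to $U(f)$ with $f$ non-degenerate, and let $x,y\in k(C)$ be the torus coordinates. The count of row lengths below is essentially the computation of scrollar invariants in \cite[Theorem 9.1]{CaCo1}, and the convexity bound on the shifts between rows also occurs in \cite[Section 3]{CaCo}. The scrollar Betti numbers are replaced by the space $V_a$ in the last paragraph of the proof.

\begin{lemma}\label{rows}
If $x\in k(s)$ and some row of $\Delta^{(1)}$ has at least three points, then $\Delta^{(1)}\cong\square_{a,b}$.
\end{lemma}

\begin{proof}
Translate $\Delta$ so that its projection to the $Y$-axis is $[0,w]$. Let $n_j$ be the number of points in the row of $\Delta^{(1)}$ at height $j$. Write $x=\alpha(s)/\beta(s)$ with coprime polynomials $\alpha,\beta$, and put $e=\max\{\deg\alpha,\deg\beta\}$. Since $f$ is irreducible,
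\[ w=\deg x=e(b+2). \]

For $m\geq0$ we compute $V_m=V\cap x^{-m}V$ in two ways. The $\omega_{i,j}$ with $i\in\Z$ and $0<j<w$ are linearly independent over $k$, because $y$ has degree $w$ over $k(x)$. So (K) gives
\begin{equation}\label{toric}
V_m=\big\langle\,\omega_{i,j}\ \big|\ (i,j),\,(i+m,j)\in\Delta^{(1)}\cap\Z^2\,\big\rangle.
\end{equation}
On the other hand, let $G\in R_{a,b}$. By \eqref{lift}, the differential $G(s,t)\eta$ lies in $V_m$ if and only if $\alpha^mG=\beta^mG'$ for some $G'\in R_{a,b}$. This equation means that $G=\beta^mH$ and $G'=\alpha^mH$ for a polynomial $H$, so
\begin{equation}\label{quadric}
V_m=\{\,\beta(s)^mH(s,t)\,\eta\mid H\in R_{a-me,\,b}\,\}.
\end{equation}
Comparing dimensions, we find
\begin{equation}\label{count}
\sum_{j=1}^{w-1}\max\{n_j-m,0\}=(b+1)\max\{a+1-me,0\}.
\end{equation}

By hypothesis both sides are positive for $m=0,1,2$. Taking successive differences shows that exactly $e(b+1)$ rows have $n_j\geq1$, and that exactly $e(b+1)$ rows have $n_j\geq2$. In particular, the lowest and the highest non-empty row each have at least two points. By Lemma \ref{edge} they lie at heights $1$ and $w-1$. By convexity, all horizontal chords between them have length at least $1$, so none of these $w-1$ rows is empty. Thus
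\[ e(b+1)=w-1=e(b+2)-1. \]
Hence $e=1$ and there are $b+1$ rows. Now \eqref{count} with $m=a+1$ gives $n_j\leq a+1$ for all $j$, and \eqref{count} with $m=0$ forces $n_1=\dots=n_{b+1}=a+1$.

Let $(i_j,j)$ be the leftmost point of row $j$, and put $c_j=i_{j+1}-i_j$ for $1\leq j\leq b$. It suffices to show that the $c_j$ are all equal, since a shear then turns $\Delta^{(1)}$ into a translate of $\square_{a,b}$. For $2\leq j\leq b$, averaging corresponding points of rows $j-1$ and $j+1$ gives a copy of row $j$ inside $\Delta^{(1)}$, shifted horizontally by $(c_j-c_{j-1})/2$. A shift of absolute value at least $1$ would add a point to row $j$, so $|c_j-c_{j-1}|\leq1$.

By \eqref{toric}, every $\omega_{i_j,j}$ lies in $V_a$. By \eqref{quadric}, quotients of non-zero elements of $V_a$ lie in $k(t)$. Therefore $x^{c_j}y\in k(t)$ for all $j$. If $c_j-c_{j-1}=\pm1$ for some $j$, then $k(t)$ contains $x$, and hence also $y$. This would make $C$ rational, whereas $g>0$. So the $c_j$ are all equal.
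\end{proof}

\section{Intrinsicness for curves on \texorpdfstring{$\PP$}{P1 x P1}}\label{sec3}

\begin{theorem}[Castryck--Cools \cite{CaCo}]\label{main}
Let $f$ be a non-degenerate Laurent polynomial with two-dimensional Newton polygon $\Delta\not\cong2\Upsilon$, and let $C$ be the smooth projective model of $U(f)$, of genus $g$. The following are equivalent:
\begin{enumerate}
\item[\rm(1)] $C$ can be embedded in $\PP$;
\item[\rm(2)] $\Delta^{(1)}=\emptyset$, or $\Delta^{(1)}\cong\square_{a,b}$ for some integers $a\geq b\geq0$.
\end{enumerate}
If $\Delta^{(1)}\cong\square_{a,b}$, then $g=(a+1)(b+1)$. Moreover, an embedding of bidegree $(a+2,b+2)$ with $a\geq b\geq 0$ forces $\Delta^{(1)}\cong\square_{a,b}$ for these same $a$ and $b$.
\end{theorem}

\begin{proof}
By (K), the genus is the number of lattice points of $\Delta^{(1)}$. This gives the formula for $g$. It also settles the case $g=0$, in which (1) and (2) both hold. So let $g\geq1$.

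Assume (2), say $\Delta^{(1)}=\square_{a,b}$. It is enough to find a birational model of $C$ in $\PP$ of bidegree $(a+2,b+2)$. Such a model is smooth, because by (A) its arithmetic genus equals its geometric genus. If $b\geq1$, then Lemma \ref{edge} applied to the four edges shows that $xyf=0$ is such a model. If $b=0$, then $C$ is a double cover of $\mathbb{P}^1$: either $g=1$, or $a\geq1$ and Lemma \ref{edge} gives $\deg x=2$. So $k(C)=k\big(s,\sqrt{\alpha(s)\beta(s)}\big)$ for some $s$, where $\alpha\beta$ is square-free and $\deg\alpha=\deg\beta=g+1=a+2$. Then $\beta(S)T^2=\alpha(S)$ is the required model.

Now assume (1). Since $g\geq1$, we may take the bidegree to be $(a+2,b+2)$ with $a\geq b\geq0$. By (A) and (K), the polygon $\Delta^{(1)}$ has $(a+1)(b+1)$ lattice points.

If $b=0$, all quotients of non-zero regular differentials lie in $k(s)\neq k(C)$. A two-dimensional $\Delta^{(1)}$ would contain a lattice triangle of area $\frac12$, and the quotients of the three corresponding $\omega_{i,j}$ would generate $k(x,y)=k(C)$. So the $a+1$ lattice points of $\Delta^{(1)}$ are collinear, and $\Delta^{(1)}\cong\square_{a,0}$.

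Finally let $b\geq1$. If $\Delta^{(1)}\cong\square_{1,1}$, then $a=b=1$ and we are done. Otherwise take $p,q,v$ as in Lemma \ref{segments}, and apply a unimodular transformation to arrange that $v=(1,0)$. Put $\omega=\omega_p$ and $z=\omega_q/\omega_p$. By (K), the functions $x$ and $z$ are non-constant, and $x^i\omega$ and $x^iz\omega$ are regular for $0\leq i\leq b$. In case (i) we have $z=x$, and in case (ii) we have $a=b$. So Lemma \ref{ruling} gives $x\in k(s)$, possibly after interchanging $s$ and $t$ in case (ii). The row through $p$ has at least $b+2\geq3$ points in case (i), and at least $b+1\geq3$ points in case (ii). Lemma \ref{rows} now yields $\Delta^{(1)}\cong\square_{a,b}$.
\end{proof}

\section{Open questions}

We end with two questions that the above argument does not answer.
\begin{enumerate}
\item Castryck and Cools \cite[Section 4]{CaCo} ask for an analogue of Theorem \ref{main} on the Hirzebruch surface $\mathcal{H}_n$, with the trapezoid $\conv\{(0,0),(a+nb,0),(a,b),(0,b)\}$ in place of $\square_{a,b}$. Can the present method be adapted? The pigeonhole argument of Lemma \ref{segments} needs at least $(b+1)^2$ lattice points, which this trapezoid has exactly when $2a+nb\geq2b$.
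\item Does Theorem \ref{main} hold in positive characteristic? The proof of Lemma \ref{ruling} uses that general fibers are reduced, so inseparable functions would need a separate treatment.
\end{enumerate}

\end{document}
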